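\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^{d+1}}
\newcommand{\URd}{U\times\R^{d+1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Oo}{\operatorname{O}}
\newcommand{\psivdo}{$\Psi_{H}$DO}
\newcommand{\psivdos}{$\Psi_{H}$DO's}

\begin{document}
\title[The principal symbol in the Heisenberg calculus]{A short construction of the principal symbol\\ in the Heisenberg calculus}
\author{Claude}
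\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Ponge's theorem that every operator in the Heisenberg calculus has an intrinsic principal symbol. The proof covers all Heisenberg manifolds, complex orders and vector bundles, and it starts from the estimates that define the calculus. It rests on a comparison of the Euler vector fields of two coordinate systems, and it needs neither kernel expansions nor the tangent groupoid. The same argument expresses the principal symbol as an explicit limit and reproves the invariance of the calculus under changes of charts.
\end{abstract}

\maketitle

\section{Introduction}
Our purpose is to give an elementary and self-contained proof that the operators of the Heisenberg calculus have an intrinsic principal symbol.

Let $(M^{d+1},H)$ be a Heisenberg manifold, so that $H$ is a subbundle of $TM$ of rank $d$. Contact manifolds, real hypersurfaces of complex manifolds and foliations of codimension one are examples. The Heisenberg calculus of Beals--Greiner~\cite{BG} and Taylor~\cite{Ta} was designed to invert operators on $M$ such as the Kohn Laplacian. Its elements, the \psivdos, are defined by symbols in local charts, and the leading term of such a symbol does not transform tensorially. Ponge~\cite{Po:symbol} showed that it does so when it is computed at the center of a special system of coordinates, the Heisenberg coordinates. For contact manifolds an intrinsic symbol had been obtained earlier in~\cite{EMM}.

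\subsection{The intrinsic principal symbol}
Let $\fg^{*}M$ be the dual of the bundle $\fg M=(TM/H)\oplus H$, with the dilations $\lambda.(\xi_{0},\xi')=(\lambda^{2}\xi_{0},\lambda\xi')$. Given a vector bundle $\cE$ over $M$ and $m\in\C$, we write $S_{m}(\fg^{*}M,\cE)$ for the space of smooth sections of the pullback of $\End\cE$ to $\fg^{*}M\setminus 0$ that are homogeneous of degree $m$. The other definitions are given in Sections~\ref{sec:geometry} and~\ref{sec:calculus}.

\begin{theorem}\label{thm:main}
Let $P:C^{\infty}_{c}(M,\cE)\rightarrow C^{\infty}(M,\cE)$ be a \psivdo\ of order $m\in\C$.\smallskip

1) There is exactly one $\sigma_{m}(P)\in S_{m}(\fg^{*}M,\cE)$ with the following property: for each $a\in M$, in any trivializing Heisenberg coordinates $\varepsilon$ centered at $a$, the local principal symbol of $P$ at the origin is $\sigma_{m}(P)(a,\cdot)$.\smallskip

2) If $u$ is a smooth section of $\cE$ with compact support in the domain of $\varepsilon$, then
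\begin{equation}\label{eq:limit}
\sigma_{m}(P)(a,\xi)u(a)=\lim_{\lambda\rightarrow\infty}\lambda^{-m}P\bigl(e^{i(\lambda.\xi)\cdot\varepsilon}u\bigr)(a),\qquad \xi\neq 0.
\end{equation}
\end{theorem}

Part 1) is Theorem~1.1 of~\cite{Po:symbol}. Theorem~4.2 of that paper restates it in terms of distribution kernels, and we deduce this version from~\eqref{eq:limit} in Proposition~\ref{prop:kernel}.

\subsection{Earlier approaches}
Ponge's proof (see also~\cite{Po:memoir}) has three ingredients. The first is the characterization of \psivdos\ by expansions of their kernels in almost homogeneous distributions~\cite[Sect.~15]{BG}. The second is an approximation result for diffeomorphisms in Heisenberg coordinates~\cite{Po:groupoid}. The third is a refined invariance theorem~\cite[Prop.~3.18]{Po:symbol}. It is proved by a Taylor expansion of the singular kernel along the diffeomorphism, which produces several families of remainders to be estimated.

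A second route goes through the tangent groupoid. Following Debord--Skandalis~\cite{DS}, van Erp and Yuncken~\cite{vEY} define a calculus by means of essentially homogeneous distributions on this groupoid. Their principal symbol is intrinsic by construction. To obtain Theorem~\ref{thm:main} in this way, however, one must also identify their calculus and its symbol with those of Beals--Greiner. This can be done through kernel expansions (see Dave--Haller~\cite[Sect.~3]{DH}). Couchet and Yuncken~\cite{CY} compare the two calculi directly from the symbol estimates, in the case of contact manifolds and foliations of codimension one.

\subsection{Euler vector fields and changes of variables}
The proof given here uses none of these results. We apply the operator to an exponential written in the new coordinates, and we have to show that the outcome $q(x,\xi)$ is a symbol. The Euler vector fields of the old and new coordinates differ by terms of positive weight. By Leibniz's rule, the successive factors of
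\[
(E_{\xi}-m+N-1)\cdots(E_{\xi}-m+1)(E_{\xi}-m)q
\]
then each lower the order by one, the order being measured in the \emph{old} coordinates. Here $E_{\xi}$ generates the dilations. For large $N$ we are left with the Fourier transform of a $C^{k}$ function with $k$ large, and being $C^{k}$ does not depend on coordinates. Integrating along the orbits of the dilations gives back the whole expansion of $q$.

Thus the change of variables is only ever applied to $C^{k}$ functions. A symbol of order $-N$ gives only about $N/2$ derivatives, which is the usual difficulty with operators of type $(\frac12,\frac12)$. This loss is harmless here, because any unbounded gain suffices. No lower order term is computed, so we do not recover the explicit formula for these terms in~\cite[Prop.~3.18]{Po:symbol}. The theorem does not require it.

The devices we combine are classical. Testing on exponentials goes back to H\"ormander~\cite{Ho}. Detecting polyhomogeneity by iterating a radial vector field is an idea of Melrose, extended to Lagrangian distributions by Joshi~\cite{Jo}. Euler-like vector fields on filtered manifolds are studied in~\cite{HH}. The auxiliary variable $t$ in Lemma~\ref{lem:Euler} is that of~\cite{DS} and~\cite{CY}, and deforming a diffeomorphism to the identity is a standard argument for conormal distributions (see~\cite{Me}). What is specific to this paper is their use to bypass both the kernel theory and the groupoid.

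\subsection{Organization of the paper}
Section~\ref{sec:geometry} deals with Heisenberg coordinates. In Section~\ref{sec:calculus} we define the calculus and state the one analytic result that we need, Proposition~\ref{prop:change}. Theorem~\ref{thm:main} is derived from it in Section~\ref{sec:symbol}, and Proposition~\ref{prop:change} is proved in Section~\ref{sec:proof}. Subsections~\ref{sec:invariance} and~\ref{sec:kernel} are complements, which the proof of the theorem does not use.

\section{Heisenberg manifolds and Heisenberg coordinates}\label{sec:geometry}
In this section we fix the notation and compare two systems of Heisenberg coordinates with the same center.

\subsection{Weights and admissible maps}
Write the points of $\Rd$ as $y=(y_{0},y')$. Put $w_{0}=2$ and $w_{1}=\dots=w_{d}=1$, and let
\[
\lambda.y=(\lambda^{2}y_{0},\lambda y'),\qquad \brak\beta=\sum_{j=0}^{d}w_{j}\beta_{j},\qquad E_{y}=\sum_{j=0}^{d}w_{j}y_{j}\partial_{y_{j}}.
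\]
The pseudo-norm $\|y\|=(y_{0}^{2}+y_{1}^{4}+\dots+y_{d}^{4})^{1/4}$ is homogeneous of degree one and satisfies the triangle inequality. The Euclidean norm is written $|y|$.

Let $U$ be an open set of parameters in some Euclidean space, possibly a single point, and let $\cU\subset\URd$ be an open neighborhood of $U\times\{0\}$. We denote by $I_{k}$ the space of smooth functions $f(x,y)$ on $\cU$ whose Taylor series at $y=0$ involves, for every $x$, only monomials $y^{\beta}$ with $\brak\beta\geq k$. Since $E_{y}y^{\beta}=\brak\beta y^{\beta}$, we have
\begin{equation}\label{eq:weight}
(E_{y}-k)I_{k}\subset I_{k+1}.
\end{equation}

\begin{definition}
A map $\Phi:\cU\rightarrow\Rd$ is admissible if $(x,y)\mapsto(x,\Phi(x,y))$ is a diffeomorphism onto an open set, $\Phi(x,0)=0$, and $\partial_{y}\Phi(x,0)$ preserves the hyperplane $\{y_{0}=0\}$.
\end{definition}

The last two conditions say that $\Phi_{j}\in I_{w_{j}}$ for all $j$, and they pass to the inverse map. By substitution of Taylor series, \emph{the spaces $I_{k}$ are the same in the variables $y$ and $z=\Phi(x,y)$}.

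\subsection{Heisenberg coordinates}
A \emph{Heisenberg chart} consists of a chart of $M$ and a frame $X_{0},\dots,X_{d}$ over its domain such that $X_{1},\dots,X_{d}$ span $H$. We call it \emph{trivializing} if a trivialization of $\cE$ over this domain is also given. The class of $X_{0}(a)$ and the vectors $X_{1}(a),\dots,X_{d}(a)$ form a basis of $\fg_{a}M$, which identifies $\fg_{a}M$ and $\fg_{a}^{*}M$ with $\Rd$.

Identify the domain of the chart with an open set $U\subset\Rd$ and write $X_{j}=\sum_{k}B_{jk}(x)\partial_{x_{k}}$. The \emph{privileged coordinates} at $a\in U$ are
\[
\psi_{a}(x)=(B(a)^{t})^{-1}(x-a).
\]
Their components satisfy $X_{j}\psi_{a}^{k}(a)=\delta_{jk}$. As in~\cite{BG} and~\cite{Po:groupoid}, the \emph{Heisenberg coordinates} centered at $a$ are $\varepsilon_{a}=\phi_{a}\circ\psi_{a}$, where
\begin{equation}\label{eq:phi}
\phi_{a}(y)=\Bigl(y_{0}-\frac12\sum_{j,k=1}^{d}c_{jk}(a)y_{j}y_{k},\;y'\Bigr),\qquad c_{jk}(a)=X_{k}X_{j}\psi_{a}^{0}(a).
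\end{equation}
Together with the same frame, $\varepsilon_{a}$ is itself a Heisenberg chart. As $X_{j}\varepsilon_{a}^{k}(a)=\delta_{jk}$, the privileged coordinates of this chart at $a$ are again $\varepsilon_{a}$.

The next lemma is due to Ponge~\cite{Po:groupoid}. We give a direct proof.

\begin{lemma}\label{lem:coordinates}
Let $\varepsilon$ and $\tilde\varepsilon$ be Heisenberg coordinates centered at $a$, coming from two Heisenberg charts. Let $A$ be the block diagonal matrix that converts the first system of linear coordinates on $\fg_{a}M$ into the second. Then $\Phi=A^{-1}\circ\tilde\varepsilon\circ\varepsilon^{-1}$ satisfies
\begin{equation}\label{eq:tangent}
\Phi_{j}(y)-y_{j}\in I_{w_{j}+1},\qquad j=0,\dots,d.
\end{equation}
\end{lemma}

\begin{proof}
The Jacobian matrix of $\tilde\varepsilon\circ\varepsilon^{-1}$ at $0$ is that of the change of frame in $T_{a}M$. It is block triangular, with block diagonal part $A$. This gives~\eqref{eq:tangent} for $j\geq1$, and it shows that $\Phi_{0}=y_{0}+Q(y')$ modulo $I_{3}$ for some quadratic form $Q$.

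Let $Y=\sum_{j\geq1}v_{j}X_{j}$ be any section of $H$ near $a$. Since $X_{j}\psi_{a}^{0}(a)=0$ for $j\geq1$, at the point $a$ we have $Y^{2}\psi_{a}^{0}=\sum c_{jk}v_{j}v_{k}$. So~\eqref{eq:phi} gives $Y^{2}\varepsilon^{0}(a)=0$. For the same reason $Y^{2}\tilde\varepsilon^{0}(a)=0$. As $\Phi_{0}\circ\varepsilon$ is a constant multiple of $\tilde\varepsilon^{0}$, the chain rule yields
\[
0=Y^{2}(\Phi_{0}\circ\varepsilon)(a)=Y^{2}\varepsilon^{0}(a)+2Q(v(a))=2Q(v(a)).
\]
Hence $Q=0$.
\end{proof}

\section{The Heisenberg calculus and changes of variables}\label{sec:calculus}
In this section we give the definition of \psivdos\ and state the change of variables result.

\subsection{Symbols and operators}
Symbols may take matrix or vector values. We write $\hat g(\eta)=\int e^{-iy\cdot\eta}g(y)dy$, and $\check p$ denotes the inverse Fourier transform of $p$. Neither transform acts on the parameter $x$.

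\begin{definition}
A function $p\in C^{\infty}(\URd)$ belongs to $S^{m}$, $m\in\C$, if there are smooth functions $p_{m-j}$ on $U\times(\Rd\setminus0)$, with $p_{m-j}(x,\lambda.\xi)=\lambda^{m-j}p_{m-j}(x,\xi)$ for $\lambda>0$, such that
\begin{equation}\label{eq:symbol}
\partial_{x}^{\alpha}\partial_{\xi}^{\beta}\Bigl(p-\sum_{j<N}p_{m-j}\Bigr)(x,\xi)=\Oo\bigl(\|\xi\|^{\Re m-\brak\beta-N}\bigr),\qquad\|\xi\|\geq1,
\end{equation}
for all $\alpha$, $\beta$ and $N$, locally uniformly in $x$.
\end{definition}

In particular $\lambda^{-m}p(x,\lambda.\xi)\rightarrow p_{m}(x,\xi)$ as $\lambda\rightarrow\infty$, locally uniformly for $\xi\neq0$. The definition and Euler's identity $E_{\xi}p_{m}=mp_{m}$ give $S^{m-1}\subset S^{m}$ and
\begin{equation}\label{eq:orders}
\xi_{j}S^{m}\subset S^{m+w_{j}},\qquad\partial_{\xi_{j}}S^{m}\subset S^{m-w_{j}},\qquad(E_{\xi}-m)S^{m}\subset S^{m-1}.
\end{equation}
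Moreover, $\|\xi\|^{-s}$ is integrable at infinity for $s>d+2$, so differentiation under the integral sign shows that
\begin{equation}\label{eq:Ck}
p\in S^{m},\quad \Re m<-(2k+d+2)\quad\Longrightarrow\quad\check p\in C^{k}(\URd).
\end{equation}

For each $x$, a symbol acts on test functions $g(y)$, which may also depend on $x$, by
\[
p[g](x)=(2\pi)^{-(d+1)}\int p(x,\eta)\hat g(\eta)d\eta=\brak{\check p(x,-y),g(y)}.
\]
The usual rules for the Fourier transform read
\begin{equation}\label{eq:rules}
p[y_{j}g]=(-i\partial_{\eta_{j}}p)[g],\qquad p[\partial_{y_{j}}g]=(i\eta_{j}p)[g],\qquad p[E_{y}g]=(E_{\eta}p)[g].
\end{equation}

In a Heisenberg chart $U$, the operator with symbol $p\in S^{m}$ is
\[
p(x,-iX)f(x)=(2\pi)^{-(d+1)}\int e^{ix\cdot\xi}p(x,B(x)\xi)\hat f(\xi)d\xi,\qquad f\in C_{c}^{\infty}(U).
\]
After the substitution $\eta=B(x)\xi$ this becomes
\begin{equation}\label{eq:quantization}
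p(x,-iX)f(x)=p[f\circ\psi_{x}^{-1}](x).
\end{equation}

\begin{definition}\label{def:operator}
A continuous operator $P:C^{\infty}_{c}(M,\cE)\rightarrow C^{\infty}(M,\cE)$ is a \psivdo\ of order $m$ if its kernel is smooth off the diagonal and, in every trivializing Heisenberg chart,
\begin{equation}\label{eq:operator}
P=p(x,-iX)+R,
\end{equation}
where $p\in S^{m}$ and $R$ has a smooth kernel. We call $p_{m}$ the local principal symbol of $P$ in the chart.
\end{definition}

\subsection{Changes of variables}
We say that $b\in C^{\infty}(\cU)$ is \emph{properly supported} if $\chi(x)b(x,y)$ has compact support in $\cU$ for every $\chi\in C_{c}^{\infty}(U)$.

\begin{proposition}\label{prop:change}
Let $p\in S^{m}$, let $\Phi:\cU\rightarrow\Rd$ be admissible, and let $b\in C^{\infty}(\cU)$ be properly supported, with vector or matrix values. Set
\[
q(x,\xi)=p[e^{i\xi\cdot\Phi}b](x).
\]

1) The function $q$ belongs to $S^{m}$.\smallskip

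2) If $U$ is a point and $\Phi$ satisfies~\eqref{eq:tangent}, then $q_{m}(\xi)=p_{m}(\xi)b(0)$.
\end{proposition}

The proof is given in Section~\ref{sec:proof}.

\subsection{Invariance of the calculus}\label{sec:invariance}
Part 1) contains the invariance theorem of~\cite{BG}. It is therefore enough to check~\eqref{eq:operator} on one atlas.

\begin{proposition}
If an operator has the form~\eqref{eq:operator} in one trivializing Heisenberg chart, then on the overlap it has this form in any other.
\end{proposition}

\begin{proof}
Let $U$ be the overlap and mark the objects of the second chart with a tilde. Let $\tau$ be the transition matrix from the second trivialization to the first. By~\eqref{eq:orders} and~\eqref{eq:Ck}, $y^{\beta}\check p$ is $C^{k}$ when $|\beta|$ is large, so the kernel of $p(x,-iX)$ is smooth off the diagonal. Modulo smoothing operators we may thus multiply this kernel by a properly supported $h\in C^{\infty}(U\times U)$ equal to $1$ near the diagonal. For $x,x'\in U$ and $y=\psi_{x}(x')$ put
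\[
\Phi(x,y)=\tilde\psi_{x}(x'),\qquad b(x,y)=h(x,x')\tau(x').
\]
Then $\Phi$ is admissible and $b$ is properly supported. Let $q\in S^{m}$ be given by Proposition~\ref{prop:change}, and let $g_{x}=f\circ\tilde\psi_{x}^{-1}$. By~\eqref{eq:quantization} and Fourier inversion for $g_{x}$, in the second trivialization the truncated operator sends $f$ to
\[
\tau(x)^{-1}p[b\,(g_{x}\circ\Phi)](x)=\tau(x)^{-1}q[g_{x}](x).
\]
By~\eqref{eq:quantization} again, this is $(\tau^{-1}q)(x,-i\tilde X)f(x)$.
\end{proof}

\section{The principal symbol}\label{sec:symbol}
In this section we prove the main theorem and then read off the principal symbol from the distribution kernel.

\subsection{Proof of Theorem~\ref{thm:main}}
Write $P$ in the form~\eqref{eq:operator} in a trivializing Heisenberg chart $U$. Let $z$ be any coordinate system on an open set $V\subset U$ containing $a$, and let $u\in C_{c}^{\infty}(V,\cE)$. Then $R(e^{i\xi\cdot z}u)(a)$ decays rapidly in $\xi$, since it is the Fourier transform of a test function. So~\eqref{eq:quantization} gives
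\begin{equation}\label{eq:test}
P(e^{i\xi\cdot z}u)(a)=p[e^{i\xi\cdot\Phi}b](a)+\Oo(|\xi|^{-\infty}),\qquad\Phi=z\circ\psi_{a}^{-1},\quad b=u\circ\psi_{a}^{-1}.
\end{equation}
We apply this formula three times.\smallskip

\emph{(a) The limit formula.} Let $\varepsilon$ be trivializing Heisenberg coordinates centered at $a$. Let $\sigma^{\varepsilon}(\xi)\in\End\cE_{a}$ be the local principal symbol of $P$ at the origin of this chart. Use~\eqref{eq:test} in the chart $\varepsilon$, where $\psi_{a}=\varepsilon$, and take $z=\varepsilon$. Then $\Phi$ is the identity, and part 2) of Proposition~\ref{prop:change} gives
\begin{equation}\label{eq:limit-local}
\sigma^{\varepsilon}(\xi)u(a)=\lim_{\lambda\rightarrow\infty}\lambda^{-m}P\bigl(e^{i(\lambda.\xi)\cdot\varepsilon}u\bigr)(a).
\end{equation}
In particular, $\sigma^{\varepsilon}$ depends neither on the trivialization nor on the choice of $p$.\smallskip

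\emph{(b) Independence of the coordinates.} Let $\tilde\varepsilon$ and $A$ be as in Lemma~\ref{lem:coordinates}. Stay in the chart $\varepsilon$, but take $z=A^{-1}\tilde\varepsilon$. By the lemma, $\Phi$ satisfies~\eqref{eq:tangent}. So part 2) of Proposition~\ref{prop:change} shows that~\eqref{eq:limit-local} remains true with $A^{-1}\tilde\varepsilon$ in the exponent. Since $A$ commutes with the dilations, comparison with~\eqref{eq:limit-local} for $\tilde\varepsilon$ gives
\[
\sigma^{\tilde\varepsilon}(\xi)=\sigma^{\varepsilon}(A^{t}\xi).
\]
This is the transformation law of a function on $\fg_{a}^{*}M\setminus0$. Hence all the $\sigma^{\varepsilon}$ represent a single function $\sigma_{m}(P)(a,\cdot)$, which is homogeneous of degree $m$ and satisfies~\eqref{eq:limit}. Uniqueness is clear.\smallskip

\emph{(c) Smoothness.} Fix one trivializing Heisenberg chart $U$ and $u\in C_{c}^{\infty}(U,\cE)$. Use~\eqref{eq:test} in this chart at each point $x\in U$, with $z=\varepsilon_{x}$. Then
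\[
\Phi(x,y)=\phi_{x}(y),\qquad b(x,y)=u(x+B(x)^{t}y),
\]
where $u$ is extended by zero. By~\eqref{eq:phi} the map $\Phi$ is admissible on $\URd$, and $b$ is properly supported. Part 1) of Proposition~\ref{prop:change} provides $q\in S^{m}$, and~\eqref{eq:limit} becomes
\[
\sigma_{m}(P)(x,\xi)u(x)=q_{m}(x,\xi).
\]
The right side is smooth on $U\times(\Rd\setminus0)$ and $u$ is arbitrary. Thus $\sigma_{m}(P)$ is smooth, and Theorem~\ref{thm:main} is proved.\qed

\subsection{Principal symbol and leading kernel}\label{sec:kernel}
Let $\hat m=-(m+d+2)$. In~\cite{Po:symbol} the kernel of $P$ in a trivializing Heisenberg chart is written as
\begin{equation}\label{eq:kernel}
|\det\varepsilon_{x}'|\,K(x,-\varepsilon_{x}(x'))\quad\bmod C^{\infty}(U\times U),\qquad K\sim\sum_{j\geq0}K_{\hat m+j}.
\end{equation}
Here each $K_{l}(x,y)$ is a smooth family of tempered distributions in $y$, smooth for $y\neq0$, such that
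\[
K_{l}(x,\lambda.y)=\lambda^{l}K_{l}(x,y)+\lambda^{l}\log\lambda\sum_{\brak\beta=l}c_{\beta}(x)y^{\beta},\qquad\lambda>0.
\]
The sign $\sim$ means that, for each $N$, the difference $K-\sum_{j\leq J}K_{\hat m+j}$ is $C^{N}$ for large $J$.

\begin{proposition}\label{prop:kernel}
For any representation~\eqref{eq:kernel} we have $\sigma_{m}(P)(x,\xi)=\hat K_{\hat m}(x,\xi)$ for $\xi\neq0$.
\end{proposition}

\begin{proof}
Fix $x$, a constant vector $v$, and a cutoff $\chi(y)$ with small support, equal to $1$ near $0$. For $u=\chi(-\varepsilon_{x})v$ we get
\[
P(e^{i\xi\cdot\varepsilon_{x}}u)(x)=\widehat{\chi K}(x,\xi)v+\Oo(|\xi|^{-\infty}).
\]
For large $|\beta|$ the derivative $\partial_{y}^{\beta}K_{l}$ is homogeneous of degree $l-\brak\beta$, so $\partial_{y}^{\beta}((1-\chi)K_{l})$ is integrable. Hence $\hat K_{l}-\widehat{\chi K_{l}}$ is continuous for $\xi\neq0$ and decays rapidly. Therefore, for each $N$ and large $J$,
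\[
\widehat{\chi K}=\sum_{j\leq J}\hat K_{\hat m+j}+\Oo(|\xi|^{-N}).
\]
On $\xi\neq0$ the function $\hat K_{\hat m+j}$ is homogeneous of degree $m-j$, because the Fourier transform of a polynomial is supported at $0$. Now take $N>-\Re m$ and apply~\eqref{eq:limit}.
\end{proof}

\section{Proof of Proposition~\ref{prop:change}}\label{sec:proof}
We start with a criterion for membership in $S^{m}$ that asks for no sharp estimate.

\begin{lemma}\label{lem:Euler}
Let $q\in C^{\infty}(\URd)$ and put $q^{(N)}=(E_{\xi}-m+N-1)\cdots(E_{\xi}-m)q$. Suppose that, given $\alpha$, $\beta$ and $k$, for all large $N$ we have
\[
\partial_{x}^{\alpha}\partial_{\xi}^{\beta}q^{(N)}(x,\xi)=\Oo(|\xi|^{-k}),
\]
locally uniformly in $x$. Then $q\in S^{m}$.
\end{lemma}

\begin{proof}
For $t>0$ and $\xi\neq0$ let $F(x,t,\xi)=t^{m}q(x,t^{-1}.\xi)$. By induction on $N$,
\[
\partial_{t}^{N}F=(-1)^{N}t^{m-N}q^{(N)}(x,t^{-1}.\xi).
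\]
The bounds below hold for $0<t\leq1$, locally uniformly in $(x,\xi)$. Fix $\alpha$, $\beta$ and an integer $l\geq0$, and put $G=\partial_{x}^{\alpha}\partial_{\xi}^{\beta}F$. Choose $k\geq l+\frac12+\brak\beta-\Re m$. As $|t^{-1}.\xi|\geq t^{-1}|\xi|$, the hypothesis gives $\partial_{t}^{N}G=\Oo(t^{l-N+1/2})$ for some $N>l$. Repeated integration from $t=1$ gives $\partial_{t}^{l+1}G=\Oo(t^{-1/2})$, and one more integration shows that $\partial_{t}^{l}G$ is bounded.

All the derivatives of $F$ are thus bounded as $t\rightarrow0$, so $F$ extends smoothly to $t=0$. Let $q_{m-j}=\frac{1}{j!}\partial_{t}^{j}F|_{t=0}$. This function is homogeneous of degree $m-j$, since $F(x,\lambda t,\lambda.\xi)=\lambda^{m}F(x,t,\xi)$. For $\|\xi\|=1$, Taylor's formula in $t$ gives
\[
t^{m-\brak\beta}\Bigl(\partial_{x}^{\alpha}\partial_{\xi}^{\beta}\bigl(q-\sum_{j<N}q_{m-j}\bigr)\Bigr)(x,t^{-1}.\xi)=\partial_{x}^{\alpha}\partial_{\xi}^{\beta}\Bigl(F-\sum_{j<N}t^{j}q_{m-j}\Bigr)=\Oo(t^{N})
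\]
for every $N$. This is~\eqref{eq:symbol} at the point $t^{-1}.\xi$.
\end{proof}

\begin{proof}[Proof of part 1)]
The assertion is local in $x$, so we may assume that $b\in C_{c}^{\infty}(\cU)$. Write
\[
T(p,b)(x,\xi)=p[e^{i\xi\cdot\Phi}b](x),
\]
which is a smooth function of $(x,\xi)$. For $\mu\in\C$ let $\cT^{\mu}$ be the space of finite sums of functions $T(p,b)$ with $p\in S^{\mu}$ and $b\in C_{c}^{\infty}(\cU)$. We establish three properties of these spaces.\smallskip

\emph{(i) If $p\in S^{\mu}$ and $b\in I_{k}\cap C_{c}^{\infty}(\cU)$, then $T(p,b)\in\cT^{\mu-k}$.}

Extend $b$ by zero, apply Taylor's formula in $y$, and multiply by a cutoff equal to $1$ on $\supp b$. This writes $b$ as a finite sum $\sum y^{\beta}b_{\beta}$ with $\brak\beta\geq k$ and $b_{\beta}\in C_{c}^{\infty}(\cU)$. By~\eqref{eq:rules} we have $T(p,y^{\beta}b_{\beta})=T((-i\partial_{\eta})^{\beta}p,b_{\beta})$, and $\partial_{\eta}^{\beta}p\in S^{\mu-k}$.\smallskip

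\emph{(ii) We have $(E_{\xi}-\mu)\cT^{\mu}\subset\cT^{\mu-1}$.}

Let $z=\Phi(x,y)$. For fixed $x$, the Euler vector field of the variables $z$ is
\[
E_{z}=E_{y}+\sum_{j=0}^{d}r_{j}\partial_{y_{j}},\qquad r_{j}=(E_{z}-w_{j})y_{j}.
\]
The spaces $I_{k}$ are the same for $y$ and $z$, so~\eqref{eq:weight} gives $r_{j}\in I_{w_{j}+1}$. The function $e=e^{i\xi\cdot z}$ satisfies $E_{\xi}e=E_{z}e$. Hence, by Leibniz's rule,
\[
E_{\xi}(eb)=E_{y}(eb)+\sum_{j}\partial_{y_{j}}(er_{j}b)-eb',\qquad b'=E_{z}b+\sum_{j}(\partial_{y_{j}}r_{j})b\in I_{1}.
\]
Applying $p[\,\cdot\,]$ and using~\eqref{eq:rules}, we obtain
\begin{equation}\label{eq:key}
(E_{\xi}-\mu)T(p,b)=T\bigl((E_{\eta}-\mu)p,b\bigr)+\sum_{j}T(i\eta_{j}p,r_{j}b)-T(p,b').
\end{equation}
If $p\in S^{\mu}$, every term on the right lies in $\cT^{\mu-1}$, by~\eqref{eq:orders} and (i).\smallskip

\emph{(iii) If $f\in\cT^{\mu}$ and $\Re\mu<-(2k+d+2)$, then $\partial_{x}^{\alpha}\partial_{\xi}^{\beta}f=\Oo(|\xi|^{|\alpha|-k})$ for $|\alpha|\leq k$ and all $\beta$, uniformly in $x$.}

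By~\eqref{eq:Ck} the function $\check p$ is $C^{k}$ for $p\in S^{\mu}$. The substitution $z=\Phi(x,y)$ then gives
\[
T(p,b)(x,\xi)=\int e^{i\xi\cdot\Phi(x,y)}\check p(x,-y)b(x,y)dy=\int e^{i\xi\cdot z}h(x,z)dz,
\]
where $h$ is $C^{k}$ with compact support. The bound follows by integration by parts.\smallskip

Now $q=T(p,b)$ lies in $\cT^{m}$, so $q^{(N)}\in\cT^{m-N}$ by (ii). By (iii) the hypothesis of Lemma~\ref{lem:Euler} holds, and hence $q\in S^{m}$.
\end{proof}

\begin{proof}[Proof of part 2)]
Suppose first that $\Phi$ is the identity. Then
\[
q(\xi)=(2\pi)^{-(d+1)}\int p(\xi+\eta)\hat b(\eta)d\eta.
\]
Fix $\xi\neq0$. As $\lambda\rightarrow\infty$, the function $\lambda^{-m}p(\lambda.\xi+\eta)$ tends to $p_{m}(\xi)$ for each $\eta$. By Peetre's inequality for $\|\cdot\|$, it is bounded by $C(1+\|\eta\|)^{|\Re m|}$ for $\lambda\geq1$. Dominated convergence gives $q_{m}(\xi)=p_{m}(\xi)b(0)$.

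In the general case let $\Phi^{s}(y)=y+s(\Phi(y)-y)$. By~\eqref{eq:tangent}, the Jacobian matrix of $\Phi^{s}$ at $0$ is unipotent and preserves $\{y_{0}=0\}$. By the inverse function theorem and compactness, there is a ball $V$ around $0$ on which the maps $\Phi^{s}$, $-1\leq s\leq2$, are all diffeomorphisms onto their images. Thus $(s,y)\mapsto\Phi^{s}(y)$ is admissible on $(-1,2)\times V$.

We may assume that $\supp b\subset V$. Indeed, by (i) and part 1), changing $b$ away from $0$ changes $q$ only by an element of $S^{m-1}$. Then $q^{s}(\xi)=p[e^{i\xi\cdot\Phi^{s}}b]$ satisfies
\[
\partial_{s}q^{s}(\xi)=i\sum_{j=0}^{d}\xi_{j}\,p\bigl[e^{i\xi\cdot\Phi^{s}}(\Phi_{j}-y_{j})b\bigr].
\]
Apply (i) and part 1) with $s$ as the parameter. Since $\Phi_{j}-y_{j}\in I_{w_{j}+1}$, the $j$-th term lies in $\xi_{j}S^{m-w_{j}-1}\subset S^{m-1}$. Integration over $0\leq s\leq1$ gives $q^{1}-q^{0}=\Oo(\|\xi\|^{\Re m-1})$ for $\|\xi\|\geq1$. So $q=q^{1}$ has the same leading term as $q^{0}$, namely $p_{m}(\xi)b(0)$.
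\end{proof}

\end{document}
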